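\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gF}{\mathfrak F}
\newcommand{\gh}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The weak interaction at arbitrary coupling]{Spectral and scattering
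theory for a mathematical model of the weak interaction: massless neutrinos
at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamiltonian for the leptonic decay of the bosons $W^\pm$ with
massless neutrinos. For every value of the coupling constant, we prove
asymptotic completeness and the absence of singular continuous spectrum at all
energies. No infrared condition is imposed. The kernels need one square
integrable derivative in the energy variables, and this exponent is optimal.
Under regularity conditions at the thresholds, the results extend to the full
interaction, for which the energy does not control the number of neutrinos.
For small coupling and the physical kernels with cutoffs, the spectrum is
purely absolutely continuous on the whole half-line above the ground state.
\end{abstract}

\maketitle

\section{Introduction}

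This paper deals with a Hamiltonian model for the decay of the vector bosons
$W^\pm$ into leptons. The simplest process it describes is
\[
 W^-\rightarrow e^-+\bar\nu_e .
\]
The interaction couples a massive boson, a massive charged lepton and a
massless neutrino. One expands it in creation and annihilation operators and
replaces the momentum conserving $\delta$-functions by square integrable
kernels. This gives a self-adjoint operator $H=H_0+gH_I$ in Fock space.
Barbaroux and Guillot \cite{BG} retain the terms in which a charged lepton and
a neutrino are created or annihilated together. We say that such an
interaction is \emph{of pair type}. The full expansion also contains terms
that turn a neutrino into a charged lepton.

Let $E=\inf\spec(H)$ and let $m_1$ be the electron mass. For the model of
\cite{BG}, Aschbacher, Barbaroux, Faupin and Guillot \cite[Theorem 3.2]{ABFG}
proved that the spectrum in $(E,E+m_1-\delta]$ is purely absolutely continuous
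if $g\le g_\delta$, together with a limiting absorption principle and local
decay. Related low energy results for the decay of $Z^0$ are in \cite{BFG}.
The strongest result we know of is due to Alvarez and Faupin
\cite[Theorem 1.1]{AF}. For \emph{massive} neutrinos they prove asymptotic
completeness for all $g$. For massless neutrinos they prove it for interactions
of pair type and \emph{small} $g$. If moreover the kernels vanish sufficiently
fast at zero momentum, they show that $H-E$ is unitarily equivalent to $H_0$.

We remove the restriction on $g$ for massless neutrinos. For interactions of
pair type, and in particular for the model of \cite{ABFG}, we prove asymptotic
completeness and the absence of singular continuous spectrum for all $g$ and at
all energies (Theorem~\ref{thm:pair}). The hypotheses are weaker than those of
\cite{AF}. Theorem~\ref{thm:sharp} shows that our Sobolev exponent cannot be
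lowered, and that excited eigenvalues do occur for large $g$.

We then treat the full interaction, again for all $g$
(Theorem~\ref{thm:full}). Here a state of bounded energy could a priori emit
infinitely many soft neutrinos. The same difficulty is the main obstacle in
Rayleigh scattering \cite{Ge,FS}; for the massless spin-boson model it was
overcome at small coupling \cite{FS,DGK}. Finally, for small $g$, we prove that
$H-E$ is unitarily equivalent to $H_0$ for a class of kernels that includes
the physical ones, which do not vanish at zero momentum
(Theorem~\ref{thm:small}).

We use the asymptotic fields of H{\o}egh-Krohn \cite{HK} in the framework of
Derezi\'nski and G\'erard \cite{DG}; see \cite{Am} for fermions. One must show
that the asymptotic vacua are bound states, and that the asymptotic fields form
a Fock representation. For the first point we use no Mourre estimate. We apply
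Enss's decomposition into incoming and outgoing parts \cite{En} to the
pull-through formula, after extending the energy variable to the whole line as
Jak\v si\'c and Pillet do \cite{JP}. For interactions of pair type, the second
point follows from a conservation law already exploited in \cite{AF}. For the
full interaction we argue by recurrence. By compactness, the states at two late
times almost coincide away from the outgoing neutrinos, and therefore have
almost the same future. Since the emission in a time window of fixed length
tends to zero, the total emission is finite. Compactness of reduced density
matrices is also used in \cite{DGK}, and the comparison of two states through a
unitary on the complementary factor goes back to Uhlmann \cite{Uh}. The small
coupling argument is a variant, without series and allowing for bosons, of the
method of Botvich and Malyshev \cite{BM}; see also \cite{MB}. Our counterexample
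is a Sobolev version of a phenomenon found by Pavlov and Petras \cite{PP} in the
Friedrichs model.

Section~\ref{S2} defines the model and Section~\ref{S3} states the results.
Sections~\ref{S4} to~\ref{S8} treat, in this order, the asymptotic fields, the
incoming and outgoing estimates, the asymptotic vacua, the number of emitted
neutrinos, and small coupling. The theorems are proved in Section~\ref{S9}.
Two standard estimates are given in the Appendix.

\section{Definition of the model}\label{S2}

There are fourteen species $j$: six charged leptons, six neutrinos and two
bosons, antiparticles included. The neutrinos have mass $m_j=0$. All other
masses are at least $m_1>0$, and the bosons have mass $m_W>m_1$. The
one-particle space is $\gh_j=L^2(\R^3;\C^{n_j})$, with $n_j=2$ for fermions and
$n_j=3$ for bosons, and the one-particle energy is
$\omega=(|p|^2+m_j^2)^{1/2}$. We put $\gh=\bigoplus_j\gh_j$.

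Let $\gF$ be the corresponding Fock space, with vacuum $\varphi_0$. Creation
and annihilation operators are denoted by $d^\sharp(f)$, or more specifically
by $b^\sharp$ for charged leptons, $c^\sharp$ for neutrinos and $a^\sharp$ for
bosons. Fermion fields of different species anticommute, and they commute with
the boson fields. The three number operators are $N_L$, $N_\nu$ and $N_W$. We
set
\[
 H_0=\dG(\omega),\qquad M=N_L+N_W+1,\qquad Q=N_\nu-N_L .
\]
The interaction $H_I$ is a finite sum of monomials
\begin{equation}\label{eq:monomial}
 \int G(\xi_1,\xi_2,\xi_3)\,b^\sharp(\xi_1)c^\sharp(\xi_2)a^\sharp(\xi_3)
 \dd\xi_1\dd\xi_2\dd\xi_3
\end{equation}
and of their adjoints. Here $\xi_i$ consists of a momentum $p_i$ and a spin
index, and the species are arbitrary. This covers the full interaction of
\cite{AF}. We call $H_I$ \emph{of pair type} if each monomial contains $b^*c^*$
or $bc$, as in \cite{BG,ABFG}. In that case $Q$ is conserved.

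A condition on $G$ always refers to all the kernels. The following one is
assumed throughout.

\begin{hypothesis}\label{h:L2}
$G$ is square integrable.
\end{hypothesis}

For every $g>0$, the operator $H=H_0+gH_I$ is then self-adjoint on
$\Dom(H_0)$ and bounded below (see \cite{AF} or Lemma~\ref{lem:Ntau}).

Regularity will be measured in the energy variable $s=\omega(p)$. The map
$f\mapsto(|p|\,\omega)^{1/2}f$ identifies $\gh_j$ with
$L^2([m_j,\infty),\mathrm ds;\mathfrak g_j)$, where
$\mathfrak g_j=L^2(S^2;\C^{n_j})$. Extending by zero, we regard $\gh_j$ as a
subspace of $\tilde\gh_j=L^2(\R;\mathfrak g_j)$. We write $\sH^\mu$ for the
Sobolev space on $\R$, with values in a Hilbert space. We say that $G$ is
\emph{$\sH^\mu$ in $s_i$} if it belongs to $\sH^\mu$ as a function of
$s_i\in\R$, with values in $L^2$ of the remaining variables.

\section{Absolutely continuous spectrum and asymptotic completeness}\label{S3}

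Our first regularity condition is local. It allows arbitrary behavior at the
thresholds, as well as sharp cutoffs.

\begin{hypothesis}\label{h:loc}
There is a finite set $Z\subset[0,\infty)$, containing all the $m_j$, such that
for every $\chi\in C_0^\infty(\R\setminus Z)$:
\begin{itemize}
\item[(i)] $\chi(s_2)G$ is $\sH^1$ in $s_2$;
\item[(ii)] $\chi(s_i)G$ is $\sH^1$ in $s_i$ for $i=1,3$.
\end{itemize}
\end{hypothesis}

The next two conditions include the thresholds.

\begin{hypothesis}\label{h:glob}
\textup{(i)} $G$ is $\sH^\mu$ in $s_2$ for some $\mu>1$.
\textup{(ii)} $G$ is $\sH^1$ in $s_1$ and in $s_3$.
\end{hypothesis}

\begin{hypothesis}\label{h:nuc}
For some $\mu>1/2$, we have
$G=\sum_\alpha\lambda_\alpha\,u^1_\alpha\otimes u^2_\alpha\otimes u^3_\alpha$,
where $\sum_\alpha|\lambda_\alpha|<\infty$ and the $u^i_\alpha$ are
one-particle vectors with $\|u^i_\alpha\|_{\sH^\mu}\le1$.
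\end{hypothesis}

When Hypothesis~\ref{h:loc} is not invoked, $Z$ is the set of the $m_j$.

\begin{remark}\label{rem:phys}
With smooth cutoffs as in \cite{AF}, the \emph{physical kernels} are finite sums
of terms $f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,\eta(\pm p_1\pm p_2\pm p_3)$. Here
$\eta$ is smooth, and each $f_i$ is a smooth, compactly supported function of
$|p_i|\in[0,\infty)$ with values in $L^2$ of the sphere. In the energy variable,
the singularity at threshold is $(s-m_j)_+^{1/4}$ for a massive particle and
$s_+$ for a neutrino. These are locally $\sH^\mu$ for $\mu<3/4$ and $\mu<3/2$
respectively. Expanding $\eta$, cut off to a large box, in a Fourier series, we
see that Hypotheses~\ref{h:loc}, \ref{h:glob}(i) and \ref{h:nuc} hold.
Hypothesis~\ref{h:glob}(ii) holds if, in addition, $f_1$ and $f_3$ vanish at
zero momentum.
\end{remark}

Let $f_t=e^{-it\omega}f$. Call a species \emph{admissible} if there is
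$\mu>1/2$ such that $\chi G$ is $\sH^\mu$ in its energy variable for all
$\chi\in C_0^\infty(\R\setminus Z)$. For $f$ belonging to such a species, the
limits
\begin{equation}\label{eq:asfields}
 d^{\pm\sharp}(f)\psi=\lim_{t\to\pm\infty}e^{itH}d^\sharp(f_t)e^{-itH}\psi,
 \qquad\psi\in\Dom(H),
\end{equation}
exist (Lemma~\ref{lem:fields}). Let $\cR$ be either the set of neutrinos or the
set of all species, and suppose that its members are admissible. Let $\gF_\cR$
be their Fock space, and let $\gF_{\rm pp}$ be the pure point subspace of $H$.
The \emph{wave operators} are the isometries
$\Omega^\pm:\gF_{\rm pp}\otimes\gF_\cR\to\gF$ given by
\begin{equation}\label{eq:wave}
 \Omega^\pm\big(\Psi\otimes d^*(f_1)\cdots d^*(f_n)\varphi_0\big)
 =d^{\pm*}(f_1)\cdots d^{\pm*}(f_n)\Psi .
\end{equation}
They intertwine $H\otimes\1+\1\otimes H_0$ with $H$. We write $\Omega_\nu^\pm$
when $\cR$ is the set of neutrinos, and keep $\Omega^\pm$ for the set of all
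species. They are \emph{complete below $\Lambda$} if their ranges contain
$\Ran\1(H<\Lambda)$. In that case $H$ has no singular continuous spectrum below
$\Lambda$.

Our main result for the model of \cite{ABFG} is the following.

\begin{theorem}\label{thm:pair}
Let $H_I$ be of pair type and assume Hypothesis~\ref{h:loc}(i). Let $g>0$ be
arbitrary.
\begin{itemize}
\item[(i)] The operators $\Omega_\nu^\pm$ are complete below $E+m_1$.
\item[(ii)] If Hypothesis~\ref{h:loc}(ii) also holds, then $\Omega^\pm$ are
unitary. In particular, $\spec_{\rm sc}(H)=\emptyset$ and
$\spec_{\rm ac}(H)=[E,\infty)$. In each eigenspace of $Q$, the set of
eigenvalues of $H$ has countable closure.
\end{itemize}
\end{theorem}

The next two theorems do not require $H_I$ to be of pair type.

\begin{theorem}\label{thm:full}
Assume Hypothesis~\ref{h:glob}(i). Let $g>0$ be arbitrary.
\begin{itemize}
\item[(i)] The operators $\Omega_\nu^\pm$ are complete below $E+m_1$.
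\item[(ii)] If Hypothesis~\ref{h:loc}(ii) also holds, then
$\spec_{\rm sc}(H)=\emptyset$ and the set of eigenvalues of $H$ has countable
closure.
\item[(iii)] If Hypothesis~\ref{h:glob}(ii) also holds, then $\Omega^\pm$ are
unitary.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:small}
Assume Hypothesis~\ref{h:nuc}. Suppose that $H_I$ is of pair type or that
Hypothesis~\ref{h:glob}(i) holds. There is $g_0>0$ such that, for $0<g<g_0$,
the space $\gF_{\rm pp}$ is one-dimensional and $\Omega^\pm$ are unitary. Thus
$H-E$ is unitarily equivalent to $H_0$, and the spectrum of $H$ in $(E,\infty)$
is purely absolutely continuous.
\end{theorem}

In Theorem~\ref{thm:pair}(ii), the exponent $1$ cannot be lowered and excited
eigenvalues cannot be excluded.

\begin{theorem}\label{thm:sharp}
\textup{(i)} Let $\mu<1$ and $g>0$. There is an interaction of pair type, whose
kernel is $\sH^\mu$ in each $s_i$ and has compact support away from the
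thresholds, such that $\spec_{\rm sc}(H)\neq\emptyset$.

\textup{(ii)} There is an interaction of pair type with a $C_0^\infty$ kernel
such that $H$ has an eigenvalue above $E$ for all large $g$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:pair}(i) only needs $(p_2\cdot\nabla_{p_2})G\in L^2$, which is
part of \cite[Hypothesis 3.1(iii-a)]{ABFG}. The infrared bounds and the second
derivatives assumed there are not used. The Sobolev condition on $G$ in
\cite[Theorem 1.1]{AF} implies Hypothesis~\ref{h:loc}.
\end{remark}

\begin{remark}
The physical kernels are covered by Theorem~\ref{thm:pair},
Theorem~\ref{thm:full}(i),(ii) and Theorem~\ref{thm:small}. One case remains
open for them: completeness above $E+m_1$ when $g$ is large and $H_I$ is not of
pair type. There we only obtain the spectral statement of
Theorem~\ref{thm:full}(ii). Also, we do not extend the limiting absorption
principle and the decay rates of \cite{ABFG} to large $g$.
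\end{remark}

\section{Asymptotic fields}\label{S4}

We only consider $t\to+\infty$. The other case follows by reversing the signs
of $t$ and of the variable $y$ below. We write $\psi_t=e^{-itH}\psi$ and
$\|\psi\|_H=\|(H-E+1)\psi\|$, so that
\begin{equation}\label{eq:energy}
 \|M\psi_t\|+\|H_0\psi_t\|\le C\|\psi\|_H\qquad(t\in\R).
\end{equation}
Let $\cD=\bigcup_\lambda\Ran\1(H\le\lambda)$.

For $f\in\tilde\gh_j$, put $\hat f(y)=(2\pi)^{-1/2}\int e^{isy}f(s)\dd s$. Then
$\widehat{f_t}(y)=\hat f(y-t)$. Functions of $y$ act as Fourier multipliers,
and $P_\pm=\1(\pm y>0)$ are the outgoing and incoming projections. On $\gF$,
the operator $d(f)$ is defined by restricting $f$ to $[m_j,\infty)$. We denote
by $\langle f|$ the scalar product with $f$ in the first factor of a tensor
product. By Young's inequality, for $\mu>1/2$,
\begin{equation}\label{eq:young}
 \int_\R\big\|\langle f_t|F\big\|\dd t\le\|\hat f\|_{L^1}\|\hat F\|_{L^1}
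 \le C_\mu\|f\|_{\sH^\mu}\|F\|_{\sH^\mu}.
\end{equation}

Let $D_j\psi=\sum_ne_n\otimes d(e_n)\psi$, where $(e_n)$ is an orthonormal basis
of $\gh_j$. One-particle operators act on the first factor and $H$ on the
second. Thus
\[
 \langle f|D_j\psi=d(f)\psi,\qquad
 \|AD_j\psi\|^2=\langle\psi,\dG(A^*A)\psi\rangle ,
\]
and $AD_j\psi$ is defined whenever the last expression is finite.

Collect the kernels of all monomials of $H_I$ that contain a creation operator
of species $j$ into one vector $\bG_j\in\gh_j\otimes\mathfrak k_j$. The space
$\mathfrak k_j$ carries the other two variables and the label of the monomial.
The commutator $[d(f),H_I]$ is a sum of quadratic monomials with kernels
$\langle f|\bG_j$. By Lemma~\ref{lem:Ntau}, there are operators
$L(\psi):\mathfrak k_j\to\gF$ such that
\begin{equation}\label{eq:J}
 [d(f),H_I]\psi=\langle f|J_j\psi,\quad J_j\psi=(\1\otimes L(\psi))\bG_j,\quad
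 \|L(\psi)\|\le C\|M^{1/2}\psi\| .
\end{equation}
The index $\nu$ will denote the direct sum over all neutrinos, and $D$ the
direct sum of all the $D_j$.

For $\psi\in\Dom(H)$, differentiation in the weak sense gives
\begin{equation}\label{eq:duh}
 e^{itH}d(f_t)\psi_t=d(f)\psi-ig\int_0^te^{irH}\langle f_r|J_j\psi_r\dd r ,
\end{equation}
first for $f\in\Dom(\omega)$ and then for all $f$. Hence, if $\chi$ is a bounded
function of $\omega$ and $\chi D_j\psi$ is defined,
\begin{equation}\label{eq:duh2}
 \chi D_j\psi_T=e^{-iT(H+\omega)}\chi D_j\psi
 -ig\int_0^Te^{-ir(H+\omega)}\chi J_j\psi_{T-r}\dd r .
\end{equation}

\begin{lemma}\label{lem:fields}
Let $f\in\gh_j$ with $j\in\cR$.
\begin{itemize}
\item[(i)] The limits \eqref{eq:asfields} exist and satisfy
$\|d^{+\sharp}(f)\psi\|\le C\|f\|\|\psi\|_H$ and
$e^{-itH}d^{+\sharp}(f)e^{itH}=d^{+\sharp}(f_t)$. For fermions, they exist on
all of $\gF$ and satisfy the canonical anticommutation relations.
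\item[(ii)] $d^+(f)$ maps $\Ran\1(H\le\lambda)$ into $\Ran\1(H\le\lambda-m_j)$.
For compactly supported test functions, the asymptotic fields preserve $\cD$
and satisfy the canonical relations there.
\item[(iii)] For $\psi\in\cD$, we have $d^+(f)\psi_t\to0$ as $t\to\infty$, and
$d^{+*}(f)\psi$ belongs to the absolutely continuous subspace $\gF_{\rm ac}$ of
$H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f\in C_0^\infty(\R\setminus Z;\mathfrak g_j)$, the integral in
\eqref{eq:duh} converges absolutely as $t\to\infty$, by \eqref{eq:energy},
\eqref{eq:young} and \eqref{eq:J}. The same argument applies to $d^*$. The
general case follows from $\|d^\sharp(f)\psi\|\le\|f\|\|M^{1/2}\psi\|$, and from
$\|d^\sharp(f)\|=\|f\|$ for fermions.

(ii) By (i), $e^{-itH}d^{+\sharp}(f)\psi=d^{+\sharp}(f_t)\psi_t$. Take the
Fourier transform in $t$. For compactly supported $f$, we find that
$d^{+*}(f)$ and $d^+(f)$ shift the spectral support of $\psi\in\cD$ by
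$\operatorname{supp}f$ and $-\operatorname{supp}f$ respectively. The statement
on $d^+(f)$ extends to all $f$ by density. The canonical relations pass to the
limit as quadratic forms on $\cD$.

(iii) By density, we may assume that $f$ is bounded, with compact support in
$(0,\infty)$. Let $\chi$ be the indicator function of this support. By Fatou's
lemma and \eqref{eq:energy}, $Y=\sum_ne_n\otimes d^+(\chi e_n)\psi$ has finite
norm. Now
\[
 \|d^+(f)\psi_t\|=\Big\|\int e^{-its}\langle f(s)|Y(s)\dd s\Big\|,
\]
and the integrand belongs to $L^1\cap L^2$. So this quantity tends to $0$ and is
square integrable in $t$. Apply this to $\phi=d^{+*}(f)\psi\in\cD$. The function
$\langle\phi,\phi_t\rangle=\langle\psi,d^+(f)\phi_t\rangle$ is square
integrable, whence $\phi\in\gF_{\rm ac}$.
\end{proof}

The space $\cK$ of \emph{asymptotic vacua} is the orthogonal complement of all
vectors $d^{+*}(f)\psi$ with $\psi\in\cD$, $f\in\gh_j$ and $j\in\cR$. It reduces
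$H$. A vector of $\cD$ belongs to $\cK$ if and only if all these $d^+(f)$
annihilate it. By Lemma~\ref{lem:fields}(iii),
\begin{equation}\label{eq:ac}
 \cK^\perp\subset\gF_{\rm ac},\qquad\gF_{\rm pp}\subset\cK .
\end{equation}
Take $\Psi\in\cK\cap\cD$ and compactly supported $f_i$ in \eqref{eq:wave}. By
Lemma~\ref{lem:fields}, this defines an isometry from $\cK\otimes\gF_\cR$ into
$\gF$ that intertwines $H\otimes\1+\1\otimes H_0$ with $H$. The wave operator is
its restriction to $\gF_{\rm pp}\otimes\gF_\cR$. Denote the range of the larger
isometry by $\gF^+$.

\begin{lemma}\label{lem:bottom}
If $\gF^+$ does not contain $\Ran\1(H<\Lambda)$, then there is a unit vector
$\psi\in\cD\cap(\gF^+)^\perp$, with spectral support in $(-\infty,\Lambda)$,
that is annihilated by $d^+(f)$ for every massive species in $\cR$.
\end{lemma}

\begin{proof}
The space $(\gF^+)^\perp$ reduces $H$, and the $d^+(f)$ preserve its
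intersection with $\cD$. Let $\lambda<\Lambda$ be the bottom of the spectrum of
$H$ in this space. Choose $\psi$ in it with spectral support in
$[\lambda,\lambda+\epsilon]$, where $0<\epsilon<\min(m_1,\Lambda-\lambda)$, and
apply Lemma~\ref{lem:fields}(ii).
\end{proof}

\begin{proposition}\label{prop:fock}
Let $\Lambda\le\infty$. Suppose that
\begin{equation}\label{eq:number}
 \lim_{k\to\infty}\ \sup_{t\ge0}\|\1(N_\nu>k)\psi_t\|=0
\end{equation}
for every $\psi\in\cD$ that has spectral support in $(-\infty,\Lambda)$ and is
annihilated by $d^+(f)$ for every massive species in $\cR$. Then
$\gF^+\supset\Ran\1(H<\Lambda)$.
\end{proposition}

\begin{proof}
Otherwise, take $\psi$ as in Lemma~\ref{lem:bottom}. Let $(e_i)$ be an
orthonormal basis of $\gh_\nu$ consisting of compactly supported functions. The
operators $n_i=c^{+*}(e_i)c^+(e_i)$ are commuting projections. By strong
convergence of the fields, for all $l$ and $k$,
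\[
 \|\1(n_1+\dots+n_l\le k)\psi\|\ge\inf_{t\ge0}\|\1(N_\nu\le k)\psi_t\| .
\]
The right side is positive for large $k$. Hence there is a finite set $I$ with
\[
 \prod_{i\in I}n_i\prod_{i\notin I}(1-n_i)\psi\ne0 .
\]
This vector equals $C_I^*\Psi$, where $C_I=\prod_{i\in I}c^+(e_i)$,
$P_0=\prod_i(1-n_i)$ and $\Psi=P_0C_I\psi$.

The operator $P_0$ projects onto the common kernel of the $c^+(f)$, so it
commutes with $H$. Thus $\Psi\in\cD$. The massive $d^+(f)$ commute or
anticommute with the neutrino fields, so they annihilate every finite product
approximating $\Psi$, and therefore $\Psi$ itself. It follows that $\Psi\in\cK$
and $C_I^*\Psi\in\gF^+$. But $\langle\psi,C_I^*\Psi\rangle=\|\Psi\|^2\neq0$, a
contradiction.
\end{proof}

\section{Incoming and outgoing estimates}\label{S5}

Call a bounded set $\cX\subset\tilde\gh_j\otimes\gF$ \emph{tight} if
$\sup_{X\in\cX}\|A_nX\|\to0$ whenever $A_n$ are bounded one-particle operators
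tending strongly to $0$. Tightness is preserved by finite sums, by bounded
one-particle operators and by uniform approximation. A sequence whose distance
to a tight set tends to $0$ is tight.

For $F\in\sH^1(\R;\mathfrak g_j\otimes\mathfrak k_j)$, let $\cX(F)$ be the set of
all vectors $X_++X_-$ with
\[
 X_\pm=P_\pm\int_0^\infty\big(e^{\pm ir\omega}\otimes L^\pm_r\big)F\dd r,
\]
where $L^\pm_r:\mathfrak k_j\to\gF$ are strongly measurable families of
contractions. The integrals are taken pointwise in $y$.

\begin{lemma}\label{lem:hardy}
The set $\cX(F)$ is tight, and its elements have norm at most
$2\|\partial_sF\|$.
\end{lemma}

\begin{proof}
For $y>0$ we have $\|\hat X_+(y)\|\le\int_y^\infty\|\hat F(y')\|\dd y'$, and
similarly for $X_-$. Hardy's inequality gives
$\|X_++X_-\|\le2\|y\hat F\|=2\|\partial_sF\|$.

By this bound, it suffices to prove tightness when $\hat F$ is supported in an
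interval $[-R,R]$. In that case
$\|A_nX_\pm\|\le\int_0^R\|A_nP_\pm e^{\pm ir\omega}F\|\dd r$, which tends to $0$
by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:enss}
Let $j\in\cR$. Let $\chi$ be a bounded real function such that
$\chi\bG_j\in\sH^1$ and $\chi(s)^2/s$ is bounded on $(m_j,\infty)$. Let
$\psi\in\cD$ be annihilated by $d^+(f)$ for all $f\in\gh_j$. Then
\[
 \lim_{T\to\infty}\dist\big(\chi D_j\psi_T,\ C\|\psi\|_H\,\cX(\chi\bG_j)\big)=0,
\]
where $C$ does not depend on $\chi$ or $\psi$.
\end{proposition}

\begin{proof}
The vector $\chi D_j\psi_T$ is defined, by \eqref{eq:energy}. Let
$\hat f\in C_0^\infty((0,\infty);\mathfrak g_j)$. Apply \eqref{eq:duh} to
$\chi f$ and $\psi_T$, and let $t\to\infty$. Since $d^+(\chi f)\psi_T=0$ and $f$
is arbitrary,
\[
 P_+\chi D_j\psi_T=igP_+\int_0^\infty e^{ir(H+\omega)}\chi J_j\psi_{T+r}\dd r .
\]
For the incoming part, multiply \eqref{eq:duh2} by $P_-$. The first term has
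norm $\|\1(y<-T)\chi D_j\psi\|$, which tends to $0$. By \eqref{eq:energy} and
\eqref{eq:J}, the two integrals have the form $C\|\psi\|_HX_\pm$.
\end{proof}

Below the first threshold, the massive particles need no regularity.

\begin{lemma}\label{lem:massive}
Let $j$ be massive and $\lambda<E+m_1$. The set of vectors $D_j\psi$ with
$\psi\in\Ran\1(H\le\lambda)$ and $\|\psi\|\le1$ is tight.
\end{lemma}

\begin{proof}
The function $t\mapsto e^{-t(H+\omega)}D_je^{tH}\psi$ is
$O(e^{-t(E+m_1-\lambda)})$. Its weak derivative is
$ge^{-t(H+\omega)}J_je^{tH}\psi$. Integrating over $(0,\infty)$ and using
\eqref{eq:J}, we get
\[
 \|A_nD_j\psi\|\le C\int_0^\infty e^{-t(E+m_1-\lambda)}
 \big\|A_ne^{-t(\omega-m_1)}\bG_j\big\|\dd t .
\]
The right side tends to $0$ if $A_n\to0$ strongly.
\end{proof}

\section{Asymptotic vacua are bound states}\label{S6}

In this section we make one of the following two assumptions on the neutrinos.
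\begin{itemize}
\item[(N1)] $H_I$ is of pair type and Hypothesis~\ref{h:loc}(i) holds.
\item[(N2)] Hypothesis~\ref{h:glob}(i) holds.
\end{itemize}
We also make one of the following two choices.
\begin{itemize}
\item[(M1)] $\cR$ is the set of neutrinos and $\Lambda=E+m_1$.
\item[(M2)] Hypothesis~\ref{h:loc}(ii) holds, $\cR$ contains all species and
$\Lambda=\infty$.
\end{itemize}
Under (N1), the operators $e^{i\theta Q}$ commute with $H$ and multiply each
asymptotic field by a phase. So $\cK$ is the direct sum of its intersections
with the eigenspaces of $Q$, and we let $\cK'$ be any one of these. Under (N2)
we let $\cK'=\cK$. Let $Z^*$ be the set of finite sums of elements of $Z$. It
contains $0$ and is locally finite.

\begin{proposition}\label{prop:vacua}
Every $\lambda<\Lambda$ in the spectrum of $H|_{\cK'}$ is the sum of an
eigenvalue of $H$ and an element of $Z^*$. In particular, this part of the
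spectrum is countable, and $\1(H<\Lambda)\cK\subset\gF_{\rm pp}$.
\end{proposition}

\begin{proof}
For $\delta\in\{1,\frac12,\frac13,\dots\}$, let
$p_\delta=\1(\dist(\omega,Z)\ge\delta)$.

\emph{Step 1.} We construct unit vectors $\phi_n\in\cK'$, with spectral support
in $[\lambda-\frac1n,\lambda+\frac1n]$, such that:
\begin{itemize}
\item[(a)] for each $\delta$, the sequence $(p_\delta D\phi_n)_n$ is tight;
\item[(b)] $\sup_\delta\limsup_n\|p_\delta D\phi_n\|<\infty$;
\item[(c)] $\lim_{\delta\to0}\limsup_n
\|\dist(\omega,Z)^{1/2}(1-p_\delta)D\phi_n\|=0$.
\end{itemize}
Start from any unit vectors of $\cK'$ with these spectral supports, where
$\lambda+1/n<\Lambda$. Evolve the $n$-th one for a sufficiently long time. For
any given countable family of pairs $(j,\chi)$ as in
Proposition~\ref{prop:enss}, we can arrange in this way that
\begin{equation}\label{eq:close}
 \lim_n\dist\big(\chi D_j\phi_n,\ C\,\cX(\chi\bG_j)\big)=0,
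\end{equation}
with $C$ independent of $\chi$.

Include in the family functions of $C_0^\infty(\R\setminus Z)$ that equal $1$ on
compact sets exhausting $\R\setminus Z$. By \eqref{eq:energy},
$\|\1(\omega>R)D\phi_n\|\le CR^{-1/2}$. So Lemma~\ref{lem:hardy} gives (a) for
the species in $\cR$. For the other species, (a) follows from
Lemma~\ref{lem:massive}.

Since $\|M\phi_n\|\le C$, the massive species contribute $O(1)$ to (b) and
$O(\delta^{1/2})$ to (c). Under (N1) the same is true of the neutrinos, because
$N_\nu-N_L$ is constant on $\cK'$.

Under (N2), include in the family the functions
\[
 \chi(s)=\min(1,|s|/\delta)\qquad\text{and}\qquad
 \chi(s)=|s|^{1/2}\theta(s/\delta),
\]
where $\theta\in C_0^\infty(\R)$ equals $1$ on $[-1,1]$. As $\bG_\nu\in\sH^1$
vanishes for $s\le0$, we have $\|\bG_\nu/s\|\le2\|\partial_s\bG_\nu\|$. Hence
$\|\partial_s(\chi\bG_\nu)\|$ is $O(1)$ for the first function and
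$O(\delta^{1/2})$ for the second. By \eqref{eq:close} and
Lemma~\ref{lem:hardy}, this gives (b), and also (c) for the neutrinos with
energy near $0$. Those with energy near $Z\setminus\{0\}$ contribute
$O(\delta^{1/2})$ to (c), by \eqref{eq:energy}.

\emph{Step 2.} Factor $\gF$ as
$\gF(p_\delta\gh)\otimes\gF((1-p_\delta)\gh)$, in such a way that the fields
over $p_\delta\gh$ act on the first factor only. Including each factor in $\gF$,
we get an isometry $I_\delta:\gF\to\gF\otimes\gF$.

Let $G_\delta$ be the kernels cut off by $p_\delta$ in all three variables, and
let $H_\delta$ be the corresponding Hamiltonian. Then $I_\delta$ intertwines
$H_\delta$ with $H_\delta\otimes\1+\1\otimes H_0$. By Lemma~\ref{lem:Ntau},
\[
 \|(H\otimes\1+\1\otimes H_0-\lambda)I_\delta\phi_n\|\le1/n+C\|G-G_\delta\| ,
\]
and $\|G-G_\delta\|\to0$ as $\delta\to0$.

Put $\vartheta(x)=\min\{1,\dist(x,Z^*)\}$. We have
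\[
 \vartheta(\lambda-x)\le|x+x'-\lambda|+\vartheta(x'),\qquad
 \vartheta(H_0)^2\le\dG(\dist(\omega,Z)).
\]
Together with (c), this yields
\begin{equation}\label{eq:small}
 \lim_{\delta\to0}\limsup_n
 \|(\vartheta(\lambda-H)\otimes\1)I_\delta\phi_n\|=0 .
\end{equation}

\emph{Step 3.} Pass to a subsequence along which
$\lim_n\|p_\delta D\phi_n\|^2$ exists for every $\delta$. This limit is monotone
in $\delta$, and it is bounded by (b). Hence there is $\delta_0$ such that
$\lim_n\|(p_\delta-p_{\delta_0})D\phi_n\|\le1/8$ for all $\delta\le\delta_0$.
By (a), there is a finite rank projection $q=\bigoplus_jq_j$ on $\gh$ with
$\|(1-q)p_{\delta_0}D\phi_n\|\le1/8$ for all $n$.

The projection $\Pi=\Gamma(q)\1(M\le k)$ has finite rank. Since
$1-\Gamma(q)\le\dG(1-q)$ and $\|M\phi_n\|\le C$, we obtain for large $k$
\begin{equation}\label{eq:large}
 \liminf_n\|(\Pi\otimes\1)I_\delta\phi_n\|\ge1/2\qquad(\delta\le\delta_0).
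\end{equation}
If $\vartheta(\lambda-H)$ were injective, it would have dense range. There would
then be a bounded operator $B$ with $\|\Pi-B\vartheta(\lambda-H)\|\le1/4$. This
contradicts \eqref{eq:small} and \eqref{eq:large}.

Thus the spectral projection of $H$ on the countable set $\lambda-Z^*$ is
nonzero, and this set contains an eigenvalue. The last assertions follow because
$H$ has only countably many eigenvalues.
\end{proof}

\section{The number of emitted neutrinos}\label{S7}

The next proposition replaces the conservation of $Q$ when $H_I$ is not of pair
type.

\begin{proposition}\label{prop:number}
Assume Hypothesis~\ref{h:glob}(i). Let $\psi\in\cD$, and suppose that the
sequence $(D_j\psi_n)_{n\in\mathbb N}$ is tight for every massive $j$. Then
\eqref{eq:number} holds.
\end{proposition}

\begin{proof}
Let $\|\psi\|=1$. Constants may depend on $\psi$. The hypothesis gives
$\|\1(|y|>r)\bG_\nu\|\le Cr^{-\mu}$ with $\mu>1$, so that
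\begin{equation}\label{eq:tails}
 \int_{r_0}^\infty\|\1(\pm y>r)\bG_\nu\|\dd r<\infty\qquad(r_0\in\R).
\end{equation}

Regard $\gF$ as a subspace of the Fock space $\tilde\gF$ in which $\gh_\nu$ is
replaced by $\tilde\gh_\nu$. The operators $H_0$, $H_I$ and $M$ extend to
$\tilde\gF$ by the same formulas. Let $N_{>t}$ and $N_{<t}$ count the neutrinos
in $y>t$ and in $y<t$. For $R>0$, write
$\tilde\gF=\gF_{<R}\otimes\gF_{>R}$. The factor $\gF_{<R}$ carries all massive
particles and the neutrinos in $y<R$, and their fields act on this factor only.

\emph{Step 1.} We claim the following.
\begin{itemize}
\item[(a)] For all $R,\epsilon>0$ there is a finite rank projection $\Pi$ on
$\gF_{<R}$ such that $\|\psi_n-(\Pi\otimes\1)\psi_n\|\le\epsilon$ for all $n$.
\item[(b)] For every $T\ge0$,
$\lim_{k\to\infty}\sup_{t\ge0}\|\1(N_{>t}>k)\psi_{T+t}\|=0$.
\end{itemize}
Let $\psi'\in\Dom(H)\cap\Dom(N_\nu^{1/2})$ be close to $\psi$ in norm, and use
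\eqref{eq:duh2} for $\psi'$ with $\chi=1$. For a bounded one-particle operator
$A$,
\[
 \|A\1(y<R)D_\nu\psi'_n\|\le\|A\|\,\|\1(y<R-n)D_\nu\psi'\|
 +C'\!\int_0^\infty\!\|A\1(y<R)e^{-ir\omega}\bG_\nu\|\dd r .
\]
By \eqref{eq:tails} and dominated convergence, the sequence
$(\1(y<R)D_\nu\psi'_n)_n$ is tight. We take $\Pi=\Gamma(q)\1(M\le k)$ with $q$
of finite rank, and use $1-\Gamma(q)\le\dG(1-q)$. The massive part of $q$ is
chosen for $\psi_n$, and the neutrino part for $\psi'_n$. Since
$\|\psi_n-\psi'_n\|=\|\psi-\psi'\|$, this proves (a).

The same formula gives
\[
 \|N_{>t}^{1/2}\psi'_{T+t}\|\le\|D_\nu\psi'\|
 +C'\int_{-T}^\infty\|\1(y>r)\bG_\nu\|\dd r .
\]
So (b) holds for $\psi'$, and therefore for $\psi$.

\emph{Step 2.} There is a constant $C_0$ such that, for every finite orthonormal
family $e_1,\dots,e_l$ in $\tilde\gh_\nu$,
\begin{equation}\label{eq:local}
 \limsup_{T\to\infty}\sum_{i=1}^l\|c(e_i)\psi_T\|^2\le C_0 .
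\end{equation}
Indeed, use \eqref{eq:duh} on the time interval $[T,\infty)$ for $P_+f$, and on
$[0,T]$ for $P_-f$. The first integral converges by \eqref{eq:tails}. We obtain
\[
 c(f)\psi_T=c^+(P_+f)\psi_T+e^{-iTH}c(e^{iT\omega}P_-f)\psi+\langle f|X_T,
\]
where $X_T\in C\cX(\bG_\nu)$ does not depend on $f$. The first term tends to $0$
by Lemma~\ref{lem:fields}(iii). So does the second, because
$e^{iT\omega}P_-f\to0$ weakly and $c(h)\to0$ strongly when $h\to0$ weakly.
Bessel's inequality and Lemma~\ref{lem:hardy} now give \eqref{eq:local}.

\emph{Step 3.} Fix $\epsilon>0$. Let $R$ be large, to be fixed in Step 4, and
take $\Pi$ from (a). Write $(\Pi\otimes\1)\psi_n$ as a linear map $w_n$ from a
fixed finite dimensional space into $\gF_{>R}$. Then $w_n=v_n|w_n|$ with $v_n$
isometric. The matrices $|w_n|$ converge along an infinite set
$S\subset\mathbb N$.

Any two of the isometries $v_n$ differ by a unitary of $\gF_{>R}$. Hence there
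is $T\in S$ such that, for every $n\in S$ with $n\ge T$, some unitary $u_n$ of
$\gF_{>R}$ satisfies
\begin{equation}\label{eq:uhl}
 \|\psi_n-(\1\otimes u_n)\psi_T\|\le3\epsilon .
\end{equation}

\emph{Step 4.} We show that \eqref{eq:uhl} persists for all later times. Put
$u_n(t)=e^{-itH_0}(\1\otimes u_n)e^{itH_0}$. This unitary commutes with $M$,
with the massive fields, and with the neutrino fields supported in $y<R+t$.

Write $H_I$ as the sum of the monomials containing $c^*$ and of their adjoints.
Split it as $H_I=V_t+V_t'$ by inserting $\1(y<R+t)$ and $\1(y>R+t)$ in the
kernels $\bG_\nu$. Then $V_t$ commutes with $u_n(t)$ on $\Dom(M)$. By
Lemma~\ref{lem:Ntau}, $\|V_t'M^{-1}\|\le C\|\1(y>R+t)\bG_\nu\|$.

The derivative of $e^{itH_0}\psi_{n+t}$ is $-ige^{itH_0}H_I\psi_{n+t}$.
Consequently,
\begin{align*}
 \Big|\frac{\mathrm d}{\mathrm dt}\langle\psi_{n+t},u_n(t)\psi_{T+t}\rangle\Big|
 &=g\,\big|\langle V_t'\psi_{n+t},u_n(t)\psi_{T+t}\rangle
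 -\langle\psi_{n+t},u_n(t)V_t'\psi_{T+t}\rangle\big|\\
 &\le C_1\|\1(y>R+t)\bG_\nu\| ,
\end{align*}
where $C_1$ does not depend on $R$, $n$ or $T$. Choose $R$ so that
$C_1\int_R^\infty\|\1(y>r)\bG_\nu\|\dd r\le\epsilon^2$. As all the vectors have
norm $1$, we conclude from \eqref{eq:uhl} that
\begin{equation}\label{eq:future}
 \|\psi_{n+t}-u_n(t)\psi_{T+t}\|\le4\epsilon\qquad(t\ge0,\ n\in S,\ n\ge T).
\end{equation}

\emph{Step 5.} Fix $t\ge0$ and an orthonormal basis $(e_i)$ of
$\1(y<t)\tilde\gh_\nu$. The projection
$B_l=\1(\sum_{i\le l}c^*(e_i)c(e_i)>k)$ commutes with $u_n(t)$. By
\eqref{eq:future} and \eqref{eq:local},
\[
 \|B_l\psi_{T+t}\|\le4\epsilon+\limsup_{n\to\infty}\|B_l\psi_{n+t}\|
 \le4\epsilon+(C_0/k)^{1/2}.
\]
Letting $l\to\infty$, we get the same bound for $\|\1(N_{<t}>k)\psi_{T+t}\|$,
uniformly in $t\ge0$. Since $N_\nu=N_{<t}+N_{>t}$, it follows from (b) that
\[
 \limsup_{k\to\infty}\ \sup_{t\ge T}\|\1(N_\nu>2k)\psi_t\|\le4\epsilon .
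\]
The set $\{\psi_t:0\le t\le T\}$ is compact, so the same holds with the supremum
over $t\ge0$. As $\epsilon$ is arbitrary, \eqref{eq:number} follows.
\end{proof}

\section{Small coupling}\label{S8}

Assume Hypothesis~\ref{h:nuc}. All species are then admissible, and $\cR$ is the
set of all species. After relabeling,
\[
 H_I=\sum_\alpha\lambda_\alpha B_\alpha x_\alpha,\qquad
 B_\alpha=b^\sharp(u^1_\alpha)c^\sharp(u^2_\alpha),\qquad
 x_\alpha=a^\sharp(u^3_\alpha).
\]
In this section all test functions belong to the dense subspace
$\gh\cap\sH^\mu$. Define
\[
 \kappa(f)=\sum_\alpha|\lambda_\alpha|\sum_{i=1}^3|\langle u^i_\alpha,f\rangle|,
 \qquad|f|_*=\|f\|+\int_0^\infty\kappa(f_t)\dd t .
\]
By \eqref{eq:young}, $|f|_*\le C\|f\|_{\sH^\mu}$. Hence
$K=\max\{1,\sup_{i,\alpha}|u^i_\alpha|_*\}$ is finite, and we set $g_0=K^{-2}$.

The point of this norm is that
$\frac{\mathrm d}{\mathrm dt}|f_t|_*=-\kappa(f_t)$. Integrating the derivative
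of a product, we find
\begin{equation}\label{eq:product}
 \int_0^\infty\sum_i\kappa(f_{i,t})\prod_{l\ne i}|f_{l,t}|_*\dd t
 \le\prod_i|f_i|_* .
\end{equation}

\begin{proposition}\label{prop:small}
Let $g<g_0$. Let $\psi,\psi'\in\cD$ be annihilated by all the $a^+(h)$. Suppose
that $\langle\psi,Y^+\psi'\rangle=0$ for every product $Y^+$ of asymptotic
fermion fields, including the empty product. Then $\psi=0$ or $\psi'=0$.
\end{proposition}

\begin{proof}
Suppose that both are unit vectors. By Lemma~\ref{lem:fields}(i), the
assumptions also hold for $\psi_T$ and $\psi'_T$. By Lemma~\ref{lem:higher},
$\psi_t$ and $\psi'_t$ are bounded and continuous in $\Dom(N_W^k)$ for every
$k$. So $e^{itH_0}\psi_t$ and $e^{itH_0}\psi'_t$ are differentiable in these
spaces, which justifies the computations below. For a product $X$ of fields, let
$X_t=e^{-itH_0}Xe^{itH_0}$, and let $|X|_*$ be the product of the norms
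$|\cdot|_*$ of its test functions.

\emph{Step 1.} Let $A=a(h_1)\cdots a(h_p)$ with $p\ge1$. We claim that
\begin{equation}\label{eq:apriori}
 \lim_{t\to\infty}\|A_t\psi_{T+t}\|=0,\qquad\|A\psi_T\|\le|A|_* ,
\end{equation}
and likewise for $\psi'$. The vector $a(h_{p,t})\psi_{T+t}$ tends to $0$ in norm
and is bounded in every $\Dom(N_W^k)$. By interpolation it tends to $0$ in these
spaces, which proves the first statement.

Since $H_I$ is symmetric,
$|\frac{\mathrm d}{\mathrm dt}\|A_t\psi_{T+t}\||\le g\|[A_t,H_I]\psi_{T+t}\|$.
The commutator $[a(h),H_I]$ acts on the fermions only and has norm at most
$\kappa(h)$. Therefore
\[
 \|A\psi_T\|\le g\int_0^\infty\sum_i\kappa(h_{i,t})
 \Big\|\prod_{l\neq i}a(h_{l,t})\psi_{T+t}\Big\|\dd t .
\]
The second statement follows by induction on $p$, from \eqref{eq:product} and
$g\le1$.

\emph{Step 2.} Consider the monomials $X=A^*YA'$. Here $A$ and $A'$ are products
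of boson annihilation operators, and $Y$ is a product of fermion fields in any
order. Put $w_T(X)=\langle\psi_T,X\psi'_T\rangle$. By \eqref{eq:apriori},
\[
 \Sigma:=\sup_{T,\,X}\frac{|w_T(X)|}{|X|_*}\le1 .
\]
Moreover $w_{T+t}(X_t)\to0$ as $t\to\infty$. If $X$ contains a boson field, this
follows from \eqref{eq:apriori}. Otherwise the limit is
$\langle\psi_T,Y^+\psi'_T\rangle=0$. Hence
\begin{equation}\label{eq:KS}
 w_T(X)=-ig\int_0^\infty w_{T+t}([H_I,X_t])\dd t .
\end{equation}

For $B=B_\alpha$ and $x=x_\alpha$, we have
\[
 [Bx,A^*YA']=
 \begin{cases}
  xA^*\,[B,Y]\,A'-A^*\,YB\,[A',x]&\text{if $x$ is a creation operator},\\
  A^*\,[B,Y]\,A'x+[x,A^*]\,BY\,A'&\text{if $x$ is an annihilation operator}.
 \end{cases}
\]
Expand $[B,Y]$ by Leibniz's rule. We see that $[H_I,X]$ is a sum of monomials of
the same form as $X$. In each of them, one test function $f_i$ of $X$ has been
removed and two of the functions $u_\alpha^1,u^2_\alpha,u^3_\alpha$ have been
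added. For given $i$, the moduli of the coefficients add up to at most
$\kappa(f_i)$.

By \eqref{eq:KS} and \eqref{eq:product}, $|w_T(X)|\le gK^2\Sigma|X|_*$. Thus
$\Sigma\le gK^2\Sigma$, and $\Sigma=0$.

\emph{Step 3.} Let $\Phi(h)=a(h)+a^*(h)$. By normal ordering,
$\langle\psi,Y\Phi(h)^k\psi'\rangle=0$ for all $k$. By \eqref{eq:apriori}, the
probability of finding $p$ bosons of $\psi'$ in the mode $h$ is at most
$C^p/p!$. So $\psi'$ is an entire vector for $\Phi(h)$, and
$\langle\psi,Ye^{i\Phi(h)}\psi'\rangle=0$. The operators $Ye^{i\Phi(h)}$ span an
irreducible $*$-algebra on $\gF$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pair} to~\ref{thm:sharp}}\label{S9}

We first make an observation. Suppose that $\gF^+\supset\Ran\1(H<\Lambda)$ and
$\1(H<\Lambda)\cK\subset\gF_{\rm pp}$. Then the wave operator is complete below
$\Lambda$, by the intertwining property and $H_0\ge0$.

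\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We have $N_\nu=Q+N_L$, the operator $Q$ is conserved, and $\|N_L\psi_t\|$ is
bounded for $\psi\in\cD$. So \eqref{eq:number} holds on $\cD$, and
Proposition~\ref{prop:fock} gives $\gF^+=\gF$. Now apply
Proposition~\ref{prop:vacua}, with (M1) for (i) and with (M2) for (ii).

In case (ii), $H$ is unitarily equivalent to
$H|_{\gF_{\rm pp}}\otimes\1+\1\otimes H_0$, which gives the statements on
$\spec_{\rm sc}(H)$ and $\spec_{\rm ac}(H)$. The eigenvalues in an eigenspace of
$Q$ lie in the closed countable set $\spec(H|_{\cK'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
(i) By Lemma~\ref{lem:massive} and Proposition~\ref{prop:number},
\eqref{eq:number} holds for every $\psi\in\cD$ with spectral support in
$(-\infty,E+m_1)$. Apply Proposition~\ref{prop:fock}, and then
Proposition~\ref{prop:vacua} with (M1).

(ii) By Proposition~\ref{prop:vacua} with (M2) and by \eqref{eq:ac}, we have
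$\cK=\gF_{\rm pp}$ and $\cK^\perp=\gF_{\rm ac}$, and $\spec(H|_\cK)$ is
countable.

(iii) Let $\psi\in\cD$ be annihilated by the massive $d^+(f)$. By
Proposition~\ref{prop:enss} with $\chi=1$ and Lemma~\ref{lem:hardy}, the
sequence $(D_j\psi_n)_n$ is tight for every massive $j$.
Propositions~\ref{prop:number} and~\ref{prop:fock} give $\gF^+=\gF$, and
$\cK=\gF_{\rm pp}$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
As in the two preceding proofs, \eqref{eq:number} holds below $E+m_1$. By
Proposition~\ref{prop:fock}, $\cK\neq\{0\}$.

Two orthogonal vectors of $\cK\cap\cD$ satisfy the assumptions of
Proposition~\ref{prop:small}, as one sees by normal ordering $Y^+$. Hence
$\cK=\C\Psi$ for some $\Psi\neq0$. Since $\cK$ reduces $H$, the vector $\Psi$ is
an eigenvector, and $\cK=\gF_{\rm pp}$.

If $\gF^+\neq\gF$, let $\psi$ be given by Lemma~\ref{lem:bottom} with
$\Lambda=\infty$. Since $Y^+\Psi\in\gF^+$, Proposition~\ref{prop:small} applies
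to $\psi$ and $\Psi$, which is absurd. So $\Omega^+$ is unitary. It follows that
$H$ is unitarily equivalent to $H_0$ plus a constant, and this constant must be
$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $I\subset(m_W+1,\infty)$ be a compact interval, and let $u\in L^2(I)$. Let
$\beta\in C_0^\infty((0,1))$ have norm $1$. We keep a single monomial $b^*c^*a$
and its adjoint, where $b^*$ creates an electron. The kernel is
\[
 G=u(s_1+s_2)\,\beta(s_2)\,\overline{u(s_3)},
\]
multiplied by fixed smooth unit vectors in the angular and spin variables.

Consider the one-boson states $f(s_3)$ and the electron-neutrino states
$f'(s_1+s_2)\beta(s_2)$, with $f,f'\in L^2(I)$ and with these angular parts.
They span a subspace that reduces $H$. On it, $H$ is unitarily equivalent to
\[
 \begin{pmatrix}s&g|u\rangle\langle u|\\ g|u\rangle\langle u|&s\end{pmatrix}
 \ \simeq\ \big(s+g|u\rangle\langle u|\big)\oplus\big(s-g|u\rangle\langle u|\big).
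\]
For (ii), take $0\ne u\in C_0^\infty(I)$. If $g\|u\|^2>|I|$, the first summand
has an eigenvalue above $I$, while $E\le0$.

For (i), we may assume $\mu>1/2$. Since $u$ can be rescaled, it suffices to find
$u\in\sH^\mu$ supported in $I$, and $\zeta>0$, such that
$s+\zeta|u\rangle\langle u|$ has singular continuous spectrum. Choose
$p\in(1,2)$ with $\mu\le3/2-1/p$, so that $W^{1,p}(\R)\subset\sH^\mu$. Then
choose $0<\alpha<\gamma<1$ with
\begin{equation}\label{eq:exponents}
 p\,\big(2-\tfrac32(\gamma-\alpha)\big)<1-\alpha .
\end{equation}
This is possible for $\alpha$ close to $0$ and $\gamma$ close to $1$.

Let $\mathcal C$ be a self-similar Cantor set of dimension $\alpha$ in the
interior of $I$. Let $\rho$ be its natural probability measure, and put
$\tau(s)=\dist(s,\mathcal C)$. Balls of small radius $r$ centered in
$\mathcal C$ have $\rho$-measure at least $cr^\alpha$. Also, $\tau^{-a}$ is
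locally integrable for $a<1-\alpha$. The function
$V(s)=\int|s-x|^{-\gamma}\dd\rho(x)$ is locally integrable, and near
$\mathcal C$ it satisfies
\[
 V\ge c\,\tau^{\alpha-\gamma},\qquad
 |V^{(k)}|\le C_k\tau^{-k}V\le C_k\tau^{-k-1}.
\]

Let $\theta\in C_0^\infty(I;[0,1])$ equal $1$ near $\mathcal C$. Define
\[
 \Phi(z)=\int\frac{\mathrm d\rho(s)+\theta(s)^2V(s)\dd s}{s-z},
 \qquad\operatorname{Im}z>0 .
\]
Off $\mathcal C$, this function has smooth boundary values, with
$\operatorname{Im}\Phi=\pi\theta^2V$. We have
$\operatorname{Im}\Phi(z)\to\infty$ as $z$ approaches $\mathcal C$. Near
$\mathcal C$ we also have $|\Phi'|\le C\tau^{-2}$ on the real axis. To see this,
split the measure smoothly at distance $\tau/2$ from the point considered. Use
the finite total mass for the far part, and the bounds on $V^{(k)}$ for the near
part.

Choose $\zeta>0$ such that $\zeta|\Phi|\le1/2$ on the set $\{\theta=0\}$. Then
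$1-\zeta\Phi$ is bounded away from $0$ in the upper half-plane. So
$F=\Phi/(1-\zeta\Phi)$ is a bounded Herglotz function that vanishes at infinity.
It is therefore the Borel transform of
$\pi^{-1}\operatorname{Im}F(s+i0)\dd s=|u(s)|^2\dd s$, where
\[
 u=\frac{\theta\,V^{1/2}}{1-\zeta\Phi}\quad\text{off }\mathcal C,\qquad
 u=0\quad\text{on }\mathcal C .
\]
The spectral measure of $s+\zeta|u\rangle\langle u|$ in the vector $u$ has Borel
transform $F/(1+\zeta F)=\Phi$. Its singular continuous part is thus $\rho$.

It remains to check the regularity of $u$. Near $\mathcal C$ we have
$|1-\zeta\Phi|\ge\pi\zeta V$, whence
\[
 |u|\le CV^{-1/2},\qquad
 |u'|\le C\big(\tau^{-1}V^{-1/2}+\tau^{-2}V^{-3/2}\big)
 \le C\tau^{-2+\frac32(\gamma-\alpha)} .
\]
So $u$ is continuous, vanishes on $\mathcal C$, and is smooth elsewhere. Its
derivative belongs to $L^p$ by \eqref{eq:exponents}. Hence
$u\in W^{1,p}(\R)\subset\sH^\mu$.
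\end{proof}

\appendix
\section{}

The first lemma contains the $N_\tau$ estimates of Glimm and Jaffe \cite{GJ},
and the self-adjointness argument of \cite{AF}.

\begin{lemma}\label{lem:Ntau}
Let $T$ be a monomial with kernel $F\in L^2$. If $T$ contains two of the three
fields $b^\sharp,c^\sharp,a^\sharp$, then $\|TM^{-1/2}\|\le C\|F\|$. If it
contains all three, then $\|TM^{-1}\|\le C\|F\|$. These bounds also hold on
$\tilde\gF$. Moreover, $H_I$ is infinitesimally $H_0$-bounded.
\end{lemma}

\begin{proof}
A single fermion field has norm $\|F\|$. We add massive fields one at a time.
Suppose that $\|T_0(F)M^{-k}\|\le C\|F\|$, and let
$T=\sum_nT_0(F_n)d(e_n)$, with $d$ massive and $\sum_n\|F_n\|^2=\|F\|^2$. By the
Cauchy-Schwarz inequality,
\[
 \|T\psi\|\le C\sum_n\|F_n\|\,\|M^kd(e_n)\psi\|\le C\|F\|\,\|M^{k+1/2}\psi\| .
\]
If the added field is a creation operator, apply this to $T^*$, and use that $T$
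changes $M$ by a fixed amount.

If $G$ is a finite sum of product functions, the monomial \eqref{eq:monomial} is
$M^{1/2}$-bounded. Such kernels are dense in $L^2$, so $H_I$ is infinitesimally
$M$-bounded. Finally, $M$ commutes with $H_0$, and $M\le1+H_0/m_1$.
\end{proof}

The second lemma is a higher order estimate of the kind found in \cite{DG}.

\begin{lemma}\label{lem:higher}
Under Hypothesis~\ref{h:nuc}, the operator $N_W^k\1(H\le\lambda)$ is bounded for
all $k$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal N=\min(N_W+1,l)$. The operator $H_I(N_W+1)^{-1/2}$ is bounded, and
each monomial of $H_I$ changes $N_W$ by $\pm1$. Hence
$B=\mathcal N^kH_I\mathcal N^{-k}-H_I$ is bounded uniformly in $l$. For large
$z$,
\[
 \mathcal N^k(H+z)^{-1}=(H+gB+z)^{-1}\mathcal N^k ,
\]
and $N_W(H+gB+z)^{-1}$ is bounded uniformly in $l$. Letting $l\to\infty$, we see
that $(H+z)^{-1}$ maps $\Dom(N_W^k)$ boundedly into $\Dom(N_W^{k+1})$. The lemma
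follows by induction on $k$.
\end{proof}

\end{document}
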